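# Homogenization of a finite-strain model for growing plant tissues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuum theory of plant growth at large deformations is derived from a three-dimensional model with cellular resolution. The cells form a stationary ergodic tessellation, contain an incompressible fluid, and exchange water and a solute. Their walls are frame-indifferent membranes which wrinkle under compression, and whose growth and chemistry depend on the stress. We prove that weak solutions exist on every time interval. Almost surely, as the cell size tends to zero, every sequence of weak solutions has a subsequence converging to a solution of a finite-strain Biot system. The effective stress and permeability depend on the deformation history through unit cell problems. No smallness, smoothness or stability of the solutions is assumed. We also show that the shear modulus of an unloaded turgid tissue is at least its turgor pressure, whatever the shapes of its cells.

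**Key words.** Stochastic homogenization; finite-strain poroelasticity; morphoelasticity; tension-field theory; compensated compactness; plant growth.

## 1. Introduction

A plant cell enlarges because osmosis draws water into it and its wall, stretched by the resulting turgor pressure, yields irreversibly [15]. In a tissue, neighbouring cells share walls and compete for water, and the chemistry of the walls responds to the stress they carry. Simulations of morphogenesis resolve these processes cell by cell [5, 7, 9]. At the scale of an organ one uses finite-strain poroelasticity [3] combined with growth [24], as in the field theory of Oliveri and Cheddadi [18], whose constitutive laws are postulated. Growth changes lengths by large factors and rotates cells through large angles. The passage from cells to a continuum should therefore be made without linearizing the deformation.

We make this passage for a random tissue of thin-walled cells. In the limit, the deformation $y$, the turgor pressure $p$ and the solute concentration $c$ satisfy
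$$
\begin{aligned}
\eta\vartheta\,\partial_t y-\operatorname{div}(\mathcal P-p\operatorname{cof}\nabla y)&=\vartheta f,\\
\partial_t\det\nabla y-\operatorname{div}(\mathcal D_1\nabla p)&=L(\pi(c)-p),\\
\partial_t c-\operatorname{div}(\mathcal D_2\nabla c)&=\mathcal R .
\end{aligned}\tag{1.1}
$$
At each point, the stress $\mathcal P$, the conductivities $\mathcal D_i$ and the reaction rate $\mathcal R$ are uniquely determined by the past values of $(\nabla y,c)$ at that point. The main result, Theorem 5.2, holds for data of any size, on any time interval, and for all weak solutions of the microscopic problem. It also gives global weak solutions of (1.1), without higher-gradient regularization.

The main difficulty is the lack of convexity. In nonlinear elasticity a microstructure can buckle, and then even the static unit cell formula fails [10, 16]. Here the volume of every cell is a cubic functional of the deformation, and growth depends nonlinearly on an oscillating stress. Three observations resolve this.

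* A wall that carries only tension responds monotonically to its whole deformation history, provided time is weighted exponentially. This holds for every Lipschitz growth law.
* The dissipation of the water flow makes the pressure jumps between neighbouring cells small. The non-monotone pressure force therefore drops out of the unit cell problem.
* At the scale of the tissue the pressure multiplies only minors of $\nabla y$, and these products pass to the limit.

Together they give strong convergence of the stress and of the growth variables, although the deformation gradient need not converge strongly.

The theorem has limits which we state at the outset. The walls move against a drag $\eta>0$, as in many vertex models, and self-contact of the walls is not modelled. The constitutive functions are globally Lipschitz, which restricts the usual laws outside an arbitrarily large compact set (Remark 2.2). Uniqueness for (1.1) is not claimed, so convergence is along subsequences.

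Piatnitski and Ptashnyk homogenized a model that couples wall elasticity, water flow and stress-dependent chemistry, first for periodic cells [19] and then for random cells [20]. The structure of the wall itself is treated in [22, 23]. These works use linear elasticity. Closest to our result is the paper of Boudaoud, Kiss and Ptashnyk [4], who homogenized multiplicative growth in a periodic tissue. There the elastic strain is linearized, growth is driven by cell averages, and the pressure is prescribed as a slowly varying function plus a small oscillation. In our model the pressure is an unknown, and the smallness of its jumps is proved. Unlike [4, 19, 20], we take the walls to be surfaces. For homogenization of poroelastic media at finite strain by formal expansions see [6]. We know of no earlier derivation of a finite-strain theory of growing tissue that is valid for large data and all times.

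The convexity of the energy of a wrinkling membrane is due to Pipkin [21]. Le Dret and Raoult [12] derived such energies from three-dimensional elasticity, and they were used for a single inflated membrane in [1]. Our comparison with frozen unit cell solutions adapts Tartar's method for monotone operators [26]. Internal variables at small strain were homogenized, for example, in [27]. For random surfaces and random networks we follow [28] and [11].

Section 2 describes the model, and Section 3 proves uniform estimates and existence. Compactness is obtained in Section 4. Section 5 contains the unit cell problems and the main theorem, whose proof occupies Sections 6 and 7. Section 8 relates the stiffness of the tissue to its turgor.

## 2. Microscopic model

Let $(\mathcal O,\mathcal F,\mathbb P)$ be a countably generated probability space with a measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\mathbb R^3}$. Let $\mathcal T(\omega)$ be a random tessellation of $\mathbb R^3$ by closed convex polyhedra, called cells, with $\mathcal T(\tau_x\omega)=\mathcal T(\omega)-x$. The barycentre of a cell $K$ is $x_K$ and its outer normal is $n_K$. A wall is a two-dimensional intersection $\gamma=K\cap K'$, and $\Sigma$ is the union of all walls. On a wall with normal $n$ we put $\Pi=I-n\otimes n$ and $\nabla_\tau y=(\nabla y)\Pi$.

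Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $T>0$, $\Omega_T=(0,T)\times\Omega$ and $0<\varepsilon\le1$. The reference tissue $\mathcal T^\varepsilon$ consists of the cells of $\varepsilon\mathcal T$ that meet $\Omega$. Their union is $\Omega^\varepsilon$, the union of their boundaries is $\Sigma^\varepsilon$, and $\Gamma^\varepsilon$ is the set of walls shared by two of them. On $\Sigma^\varepsilon$ we use the measure $\mu^\varepsilon=\varepsilon\mathcal H^2$.

Deformations belong to the completion $X^\varepsilon$ of the restrictions to $\Sigma^\varepsilon$ of maps in $C^1(\mathbb R^3;\mathbb R^3)$, in the norm $\|y\|_{L^2(\mu^\varepsilon)}+\|\nabla_\tau y\|_{L^4(\mu^\varepsilon)}$. With $F=\nabla_\tau y$, the volume of a deformed cell is
$$
V_K(y)=\frac13\int_{\partial K}y\cdot(\operatorname{cof}F)n_K\,d\mathcal H^2 .
$$

The state of the wall at a point is a vector $z\in\mathbb R^m$. It may contain the growth tensor, densities of cross-links, fibre directions and fixed material parameters. The elastic properties are given by a complementary energy $H(z,S)$, defined for symmetric matrices $S$. A thin wall wrinkles instead of carrying compression, so its second Piola stress lies in the cone
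$$
\mathbb S_n^+=\{S=S^T:\ S\ge0,\ Sn=0\}.
$$
For $F$ with $Fn=0$ the wall energy is
$$
W(z,F)=\max_{S\in\mathbb S_n^+}\Big\{\tfrac12F^TF\cdot S-H(z,S)\Big\}.\tag{2.1}
$$
We write $S=S(z,F)$ for the maximizer and $P=FS$ for the first Piola stress, and suppress the dependence on $n$.

Each cell has a pressure $p_K(t)$ and a concentration $c_K(t)$ of a solute, such as calcium or a growth hormone. On a wall $\gamma$, let $\hat c$ be the mean of $c_K$ over the one or two adjacent cells of $\mathcal T^\varepsilon$, and let $z_\gamma$ be the mean of $z$ over $\gamma$. The balance of drag, wall tension, pressure and external load reads
$$
\int(\eta\,\partial_ty\cdot\zeta+P\cdot\nabla_\tau\zeta-f\cdot\zeta)\,d\mu^\varepsilon
=\sum_{K\in\mathcal T^\varepsilon}p_K\int_{\partial K}(\operatorname{cof}F)n_K\cdot\zeta\,d\mathcal H^2\tag{2.2}
$$
for all $\zeta\in X^\varepsilon$. Thus the pressure acts on the deformed walls, and the surface of the tissue is free.

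Water passes between adjacent cells and is taken up at a rate set by the osmotic pressure $\pi(c_K)$. The solute diffuses between cells and reacts in the walls. The state of the wall evolves by growth and chemistry:
$$
\partial_tV_K(y)=\varepsilon\sum_{\gamma=K\cap K'\in\Gamma^\varepsilon}\kappa_1(z_\gamma)(p_{K'}-p_K)+L|K|(\pi(c_K)-p_K),\tag{2.3}
$$
$$
|K|\,\partial_tc_K=\varepsilon\sum_{\gamma=K\cap K'\in\Gamma^\varepsilon}\kappa_2(z_\gamma)(c_{K'}-c_K)+\frac12\int_{\partial K}R(z,\hat c,S)\,d\mu^\varepsilon,\tag{2.4}
$$
$$
\partial_tz=\Phi(z,\hat c,S)\qquad\text{on }\Sigma^\varepsilon .\tag{2.5}
$$
The initial conditions are
$$
y(0)=y_0,\qquad c_K(0)=c_0(x_K),\qquad z(0,x)=z_0(\omega,x/\varepsilon).\tag{2.6}
$$

A random field $u$ is called stationary if $u(\tau_\xi\omega,x-\xi)=u(\omega,x)$, and likewise for quantities attached to cells or walls. Our assumptions involve fixed positive constants $r,\alpha,\Lambda$.

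**A1.** Every cell of $\mathcal T$ satisfies $B(x_K,r)\subset K\subset B(x_K,1/r)$.

**A2.** $H(z,0)=0$, and $e=\partial_SH$ satisfies $|e(z,0)|\le\Lambda$ and
$$
\begin{gathered}
|e(z,S)-e(z',S')|\le\Lambda(|z-z'|+|S-S'|),\\
(e(z,S)-e(z,S'))\cdot(S-S')\ge\alpha|S-S'|^2 .
\end{gathered}
$$

**A3.** The functions $\Phi,R,\pi,\kappa_1,\kappa_2$ are Lipschitz with constant $\Lambda$, and $\alpha\le\kappa_i\le\Lambda$. The constants $\eta$ and $L$ are positive.

**A4.** $y_0\in C^1(\mathbb R^3;\mathbb R^3)$, the functions $c_0(x)$ and $f(t,x)$ are continuous, and $z_0$ is a bounded stationary field on $\Sigma$.

**Remark 2.1.** Assumption A1 holds for randomly shifted periodic tessellations. It also holds for Voronoi tessellations of ergodic point sets that are uniformly separated and relatively dense. The initial state need not be in equilibrium.

**Remark 2.2.** Let $z$ contain the normal $n$, a growth tensor $G$ and a cross-link density $b$. A Saint Venant–Kirchhoff material with stiffness $\mathbb A(b)$ and elastic deformation $FG^{-1}$ has
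$$
H_0=\tfrac12G^TG\cdot S+\tfrac12\det G\;\mathbb A(b)^{-1}S_e\cdot S_e,\qquad S_e=GSG^T/\det G .
$$
With this choice (2.1) is Pipkin's relaxed energy. Lockhart growth with threshold $e_0$, and cross-links that break under tension as in [19], are described by
$$
\partial_tG=\phi(b,c)\big[\Pi(\mathbb A(b)^{-1}S_e)\Pi-e_0\Pi\big]_+G,\qquad
\partial_tb=r_1c(1-b)-r_2b\operatorname{tr}S_e .
$$
For smooth $\phi$ and smooth positive definite $\mathbb A$, these laws satisfy A2 and A3 after modification outside $\{z\in Z,\ |c|\le M,\ |S|\le M\}$. Here $M$ is arbitrary and $Z$ is any compact set on which $\det G>0$.

For $\Phi$, take a Lipschitz extension. For $H$, extend the coefficients of the polynomial $H_0(z,\cdot)$ as bounded Lipschitz functions of $z$, keeping the quadratic part uniformly positive. Then set $H=\chi(|S|)H_0+M'(|S|-M)_+^2$, where $\chi$ is a smooth cut-off equal to one on $[0,2M]$ and $M'$ is large.

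**Definition 2.3.** A weak solution consists of
$$
\begin{gathered}
y\in L^\infty(0,T;X^\varepsilon)\cap H^1(0,T;L^2(\mu^\varepsilon)),\qquad z\in H^1(0,T;L^2(\mu^\varepsilon)),\\
p_K\in L^2(0,T),\qquad c_K\in H^1(0,T),
\end{gathered}
$$
such that (2.2), (2.4) and (2.5) hold for a.e. $t$, (2.3) holds in distributions, and (2.6) is satisfied.

## 3. A priori estimates and existence of a solution of the microscopic problem

Constants $C$ do not depend on $\varepsilon$ or $\omega$. By A1, $\mu^\varepsilon(\partial K)\le C|K|$ and the number of neighbours of a cell is bounded.

We extend $y\in X^\varepsilon$ into each cell by
$$
y(x_K+s(x-x_K))=y_K+s(y(x)-y_K),\qquad x\in\partial K,\quad 0\le s\le1,
$$
where $y_K$ is the mean of $y$ over $\partial K$.

**Lemma 3.1.** *The extension is continuous and satisfies*
$$
\|y\|_{L^2(\Omega^\varepsilon)}\le C\|y\|_{L^2(\mu^\varepsilon)},\qquad
\|\nabla y\|_{L^4(\Omega^\varepsilon)}+\varepsilon^{-1/4}\max_K\operatorname{osc}_Ky\le C\|\nabla_\tau y\|_{L^4(\mu^\varepsilon)} .
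$$
*For every $\zeta\in W^{1,4}(K;\mathbb R^3)$,*
$$
V_K(y)=\int_K\det\nabla y\,dx,\qquad
\int_{\partial K}(\operatorname{cof}F)n_K\cdot\zeta\,d\mathcal H^2=\int_K\operatorname{cof}\nabla y\cdot\nabla\zeta\,dx .\tag{3.1}
$$
*For $\zeta\in X^\varepsilon$ the second expression is the derivative $V_K'(y)\zeta$.*

*Proof.* By A1, radial projection is a uniformly bi-Lipschitz map from $\partial K$ onto a sphere of radius $\varepsilon$. Morrey's inequality gives $\operatorname{osc}_{\partial K}y\le C\varepsilon^{1/2}\|\nabla_\tau y\|_{L^4(\partial K)}$. On the ray through $x\in\partial K$ the gradient of the extension is at most $C(|\nabla_\tau y(x)|+\varepsilon^{-1}|y(x)-y_K|)$. Integration along rays gives the estimates.

For Lipschitz maps, (3.1) follows from the Piola identity $\operatorname{div}\operatorname{cof}\nabla y=0$ and from $(\operatorname{cof}\nabla y)n=(\operatorname{cof}\nabla_\tau y)n$. The general case follows by density. ∎

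The symbol $\delta$ will denote the difference between an unprimed and a primed quantity.

**Lemma 3.2.** *The function $W(z,\cdot)$ is nonnegative, convex and $C^1$, with derivative $P$. Moreover,*
$$
|S|\le C(1+|F|^2),\qquad C^{-1}|F|^4-C\le W(z,F)\le C(1+|F|^4),\tag{3.2}
$$
$$
|\delta S|\le C(|\delta z|+|\delta(F^TF)|),\qquad |W(z,F)-W(z',F)|\le C|\delta z|(1+|F|^2),\tag{3.3}
$$
$$
\delta P\cdot\delta F\ge\alpha|\delta S|^2-\Lambda|\delta z||\delta S|+\tfrac12(S+S')\cdot(\delta F^T\delta F).\tag{3.4}
$$

*Proof.* The maximizer in (2.1) is unique and satisfies
$$
\big(\tfrac12F^TF-e(z,S)\big)\cdot(\tilde S-S)\le0\qquad\text{for all }\tilde S\in\mathbb S_n^+ .
$$
Taking $\tilde S=0$ bounds $S$, and hence bounds $W$ from above. Since $H\le\Lambda|S|+\Lambda|S|^2/2$, the competitors $0$ and $F^TF/(2\Lambda)$ in (2.1) give the lower bounds for $W$.

Adding the variational inequalities for $S$ and $S'$ yields
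$$
\tfrac12\delta(F^TF)\cdot\delta S\ge\alpha|\delta S|^2-\Lambda|\delta z||\delta S| .
$$
This gives the first estimate in (3.3). It also gives (3.4), because of the identity
$$
(FS-F'S')\cdot\delta F=\tfrac12\delta(F^TF)\cdot\delta S+\tfrac12(S+S')\cdot(\delta F^T\delta F).
$$
The second estimate in (3.3) follows from $|H(z,S)-H(z',S)|\le\Lambda|\delta z||S|$. Finally, $W(z,\cdot)$ is a maximum of convex quadratic functions, with a unique maximizer depending continuously on $F$. It is therefore convex and $C^1$, with derivative $FS$. ∎

Fix a normal $n$ and an initial state. Let $F\in L^4(0,T)$ with $Fn=0$, and let $c\in L^2(0,T)$. By (3.2) and (3.3), the equation $\partial_tz=\Phi(z,c,S(z,F))$ has a unique solution. We call $(z,S,P)$ the *response* to $(F,c)$. For two responses with the same normal and initial state, put
$$
\mathsf d=|\delta z|^2+|\delta S|^2+(S+S')\cdot(\delta F^T\delta F)\ \ge 0 .
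$$

**Lemma 3.3.** *There are positive constants $\lambda,C_1,C_2$ such that*
$$
\int_0^T\mathsf d\,dt\le C_1\int_0^Te^{-\lambda t}\,\delta P\cdot\delta F\,dt+C_2\int_0^T|\delta c|^2dt .\tag{3.5}
$$
*Also, for $0<s\le1$,*
$$
|\delta z|+|\delta c|+|\delta S|+|\delta P|\le s(1+|F|^2+|F'|^2)+Cs^{-1}(\mathsf d+|\delta c|^2).\tag{3.6}
$$

*Proof.* Let $\|\cdot\|_\lambda$ be the norm of $L^2((0,T),e^{-\lambda t}dt)$. Since $\delta z(0)=0$, integration of $\partial_t(e^{-\lambda t}|\delta z|^2)$ gives $\|\delta z\|_\lambda\le2\lambda^{-1}\|\partial_t\delta z\|_\lambda$. For $\lambda\ge4\Lambda$, A3 then implies
$$
\|\delta z\|_\lambda\le4\Lambda\lambda^{-1}(\|\delta S\|_\lambda+\|\delta c\|_\lambda).
$$
If also $\lambda\ge16\Lambda^2/\alpha$, then $\Lambda\|\delta z\|_\lambda\|\delta S\|_\lambda\le\frac\alpha2\|\delta S\|_\lambda^2+C\|\delta c\|_\lambda^2$. Integrating (3.4) with the weight $e^{-\lambda t}$ and using these two bounds gives (3.5).

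Next, $\delta P=F\,\delta S+\delta F\,S'$ and $|\delta F\,S'|^2\le|S'|\;S'\cdot(\delta F^T\delta F)$. Hence $|\delta P|\le C(1+|F|+|F'|)\,\mathsf d^{1/2}$, and Young's inequality gives (3.6). ∎

We identify a family $(u_K)$ with a piecewise constant function on $\Omega^\varepsilon$. Orient each wall $\gamma=K\cap K'$ by the lexicographic order of $x_K$ and $x_{K'}$, and put
$$
[u]_\gamma=u_{K'}-u_K,\qquad |u|_{1,\varepsilon}^2=\varepsilon\sum_{\gamma\in\Gamma^\varepsilon}[u]_\gamma^2 .
$$

**Lemma 3.4.** *Every weak solution satisfies*
$$
\begin{aligned}
&\operatorname*{ess\,sup}_{t\le T}\Big(\|y\|_{X^\varepsilon}+\|z\|_{L^2(\mu^\varepsilon)}+\|c\|_{L^2(\Omega^\varepsilon)}\Big)\le C,\\
&\int_0^T\Big(\|\partial_ty\|^2_{L^2(\mu^\varepsilon)}+\|p\|^2_{L^2(\Omega^\varepsilon)}+|p|_{1,\varepsilon}^2+|c|_{1,\varepsilon}^2\Big)dt\le C .
\end{aligned}\tag{3.7}
$$

*Proof.* Extend $y$ and $z$ to $t<0$ by their initial values, and let $\mathcal E(t)=\int W(z,F)\,d\mu^\varepsilon$. Equation (2.2) has the form $\int P\cdot\nabla_\tau\zeta\,d\mu^\varepsilon=\int\xi\cdot\zeta\,d\mu^\varepsilon$. For fixed $\varepsilon$ we have $\xi\in L^2(0,T;L^2(\mu^\varepsilon))$, because $\operatorname{cof}F\in L^\infty(0,T;L^2)$. Convexity and (3.3) give
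$$
\mathcal E(t)-\mathcal E(t-h)\le\int\Big(\xi(t)\cdot(y(t)-y(t-h))+C|z(t)-z(t-h)|(1+|F(t-h)|^2)\Big)d\mu^\varepsilon .
$$
Divide by $h$, integrate over $(0,s)$ and let $h\to0$. For a.e. $s$,
$$
\mathcal E(s)\le\mathcal E(0)+\int_0^s\!\!\int\big(\xi\cdot\partial_ty+C|\partial_tz|(1+|F|^2)\big)\,d\mu^\varepsilon dt .
$$

Now integrate $V_K'$ along the segment from $y(t-h)$ to $y(t)$. Since translations in time are continuous in $L^4$, we obtain
$$
\partial_tV_K(y)=\int_{\partial K}(\operatorname{cof}F)n_K\cdot\partial_ty\,d\mathcal H^2 .
$$
The pressure part of $\int\xi\cdot\partial_ty\,d\mu^\varepsilon$ is therefore $\sum_Kp_K\partial_tV_K(y)$. By (2.3), it is at most
$$
-\alpha|p|_{1,\varepsilon}^2-\tfrac L2\|p\|_{L^2}^2+C(1+\|c\|_{L^2}^2).
$$
The remaining part is at most $C-\frac\eta2\|\partial_ty\|^2_{L^2(\mu^\varepsilon)}$.

Add (2.4) tested with $c$ and (2.5) tested with $z$. We have $|\Phi|+|R|\le C(1+|z|+|\hat c|+|F|^2)$ and $\|\hat c\|_{L^2(\mu^\varepsilon)}\le C\|c\|_{L^2}$. Thus Gronwall's inequality applies to $\mathcal E+\|z\|^2+\|c\|^2$. Together with (3.2) it gives (3.7), where the $L^2$ bound for $y$ follows from that for $\partial_ty$. ∎

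We shall use the weak continuity of minors [2]: if $u_k\to u$ weakly in $W^{1,4}$ on a bounded domain of $\mathbb R^3$, then $\operatorname{cof}\nabla u_k\to\operatorname{cof}\nabla u$ weakly in $L^2$ and $\det\nabla u_k\to\det\nabla u$ weakly in $L^{4/3}$.

**Theorem 3.5.** *Under A1–A4, problem (2.2)–(2.6) has a weak solution for every $\varepsilon$, $\omega$ and $T$.*

*Proof.* Choose increasing finite-dimensional spaces $X_k\subset X^\varepsilon$ which contain $y_0$ and have dense union. Impose (2.2) for $y_k(t),\zeta\in X_k$, and keep (2.3)–(2.6).

Equation (2.3) has the form $V'(y)\partial_ty=-A(z)p+b(c)$. The matrix $A(z)$ is symmetric, uniformly positive definite, and Lipschitz in $z\in L^2(\mu^\varepsilon)$. When $p$ is eliminated, $\partial_ty$ is multiplied by the positive definite operator $\eta+V'(y)^TA(z)^{-1}V'(y)$. We obtain an ordinary differential equation for $(y_k,z_k,c_k)$ in a Banach space. By (3.3) its right-hand side is Lipschitz on bounded sets. The proof of Lemma 3.4 applies, so the solution exists on $[0,T]$ and satisfies (3.7).

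By the Aubin–Lions–Simon lemma [25], along a subsequence $y_k\to y$ and $c_k\to c$ uniformly, and $y_k(t)\to y(t)$ weakly in $X^\varepsilon$ for every $t$. We may assume that $\partial_ty_k$ and $p_k$ converge weakly in $L^2$, and that $P_k\to P_*$ weakly in $L^{4/3}$. By (3.1) and the weak continuity of minors, $V_K(y_k(t))$ and $V_K'(y_k(t))\zeta$ converge pointwise and boundedly in $t$. Hence (2.2) holds in the limit with $P_*$ in place of $P$.

Test the approximate equation with $e^{-\lambda t}y_k$ and the limit equation with $e^{-\lambda t}y$. Since $V_K'(y)y=3V_K(y)$, we get
$$
\iint e^{-\lambda t}P_k\cdot F_k\,d\mu^\varepsilon dt\to\iint e^{-\lambda t}P_*\cdot F\,d\mu^\varepsilon dt .
$$
Let $(z,S,P)$ be the pointwise response to $(F,\hat c)$. It follows that
$$
\iint e^{-\lambda t}(P_k-P)\cdot(F_k-F)\,d\mu^\varepsilon dt\to0 .
$$
By Lemma 3.3, $z_k\to z$ and $S_k\to S$ in $L^2$, and $P_k\to P$ in $L^1$. Thus $P_*=P$, and we can pass to the limit in (2.3) and (2.4). ∎

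## 4. Convergence results

For a wall $\gamma=K\cap K'$ put $x_\gamma=(x_K+x_{K'})/2$. For stationary fields $u$ on $\Sigma$ and stationary wall quantities $g=(g_\gamma)$, define the means
$$
\langle u\rangle=\mathbb E\int_{\Sigma\cap[0,1)^3}u\,d\mathcal H^2,\qquad
\langle g\rangle_\sharp=\mathbb E\sum_{x_\gamma\in[0,1)^3}g_\gamma .
$$
These are integrals with respect to finite Palm measures. We denote the corresponding Lebesgue spaces by $\mathcal L^q$ and $\mathcal L^q_\sharp$. The wall area per unit volume is $\vartheta=\langle1\rangle$.

For functions on $(0,T)\times\Sigma^\varepsilon$, the notation $u^\varepsilon\rightharpoonup u$ means that
$$
\iint\varphi u^\varepsilon\,d\mu^\varepsilon dt\to\iint_{\Omega_T}\varphi u\,dx\,dt\qquad\text{for all }\varphi\in C([0,T]\times\mathbb R^3).
$$
For wall quantities we replace $\mu^\varepsilon$ by the measure $\nu^\varepsilon$ with mass $\varepsilon^3$ at each $x_\gamma$, $\gamma\in\Gamma^\varepsilon$.

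The ergodic theorem for random measures [28] gives, for each $u\in L^1(0,T;\mathcal L^1)$ and $g\in L^1(0,T;\mathcal L^1_\sharp)$,
$$
u(t,x/\varepsilon)\rightharpoonup\langle u(t)\rangle,\qquad g_{\gamma/\varepsilon}(t)\rightharpoonup\langle g(t)\rangle_\sharp\qquad\text{almost surely.}\tag{4.1}
$$
The dependence on time is handled by approximation with finite sums $\sum\psi_j(t)u_j$. By (4.1) for constants and Hölder's inequality, a sequence bounded in $L^q(dt\,d\mu^\varepsilon)$ or $L^q(dt\,d\nu^\varepsilon)$, $q>1$, has a subsequence that converges in this sense to a limit in $L^q(\Omega_T)$.

**Lemma 4.1.** *There is a linear map $u\mapsto\tilde u$ from piecewise constant functions on $\Omega^\varepsilon$ to $H^1(\Omega)$ such that, for $2\le q\le6$,*
$$
\|\nabla\tilde u\|_{L^2(\Omega)}\le C|u|_{1,\varepsilon},\qquad
\|u-\tilde u\|_{L^q(\Omega)}\le C\varepsilon^{3/q-1/2}|u|_{1,\varepsilon}.
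$$
*Moreover, $\|u\|_{L^6(\Omega^\varepsilon)}\le C(\|u\|_{L^2(\Omega)}+|u|_{1,\varepsilon})$.*

*Proof.* Let $o_K$ be the maximum of $|u_K-u_{K'}|$ over $K'\in\mathcal T^\varepsilon$ with $\operatorname{dist}(K,K')\le\varepsilon$. Since $\Omega$ is Lipschitz, the interiors of two such cells are joined by a polygonal path in $\Omega$ of length at most $C\varepsilon$. We may take it transversal to the walls and disjoint from all edges. It gives a chain of boundedly many adjacent cells of $\mathcal T^\varepsilon$. Hence $\sum_Ko_K^2\le C\varepsilon^{-1}|u|_{1,\varepsilon}^2$.

Put $\chi_K=(1-\operatorname{dist}(\cdot,K)/\varepsilon)_+$ and $\tilde u=\sum u_K\chi_K/\sum\chi_K$. On $K$ we have $|u-\tilde u|+\varepsilon|\nabla\tilde u|\le Co_K$, which gives the first two estimates. Sobolev's inequality then bounds $u$ in $L^6(\Omega)$.

Finally, take any $K\in\mathcal T^\varepsilon$ and $x\in K\cap\Omega$. Then $|u_K|\le|u|+o_K$ on $B(x,\varepsilon)\cap\Omega$, a set of measure at least $\varepsilon^3/C$. Summation over $K$ extends the bound to $\Omega^\varepsilon$. ∎

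From now on microscopic solutions carry the index $\varepsilon$.

**Lemma 4.2.** *Almost surely, every sequence of weak solutions with $\varepsilon\to0$ has a subsequence for which there exist*
$$
y\in L^\infty(0,T;W^{1,4}(\Omega))\cap H^1(0,T;L^2(\Omega)),\quad p,c\in L^2(0,T;H^1(\Omega)),\quad P^*\in L^{4/3}(\Omega_T)
$$
*with the following properties.*

(a) *With $y$ extended continuously, $\sup_{[0,T]\times\Omega^\varepsilon}|y^\varepsilon-y|\to0$. Also $\partial_ty^\varepsilon\rightharpoonup\vartheta\,\partial_ty$ and $P^\varepsilon\rightharpoonup P^*$.*

(b) *$\tilde p^\varepsilon\to p$ and $\tilde c^\varepsilon\to c$ weakly in $L^2(0,T;H^1(\Omega))$, and $c^\varepsilon\to c$ strongly in $L^2(\Omega_T)$.*

(c) *Let $M$ be the determinant or an entry of the cofactor matrix, let $\psi$ be continuous, and let $\psi^\varepsilon-\psi\to0$ uniformly. Then*
$$
\int_0^T\!\!\int_{\Omega^\varepsilon}p^\varepsilon M(\nabla y^\varepsilon)\psi^\varepsilon\,dx\,dt\to\iint_{\Omega_T}p\,M(\nabla y)\psi\,dx\,dt ,
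$$
*and the same holds without the factors $p^\varepsilon$ and $p$.*

(d) *For all $\zeta\in L^4(0,T;W^{1,4}(\Omega))$,*
$$
\iint_{\Omega_T}\Big(\vartheta(\eta\,\partial_ty-f)\cdot\zeta+(P^*-p\operatorname{cof}\nabla y)\cdot\nabla\zeta\Big)dx\,dt=0 .\tag{4.2}
$$

*Proof.* (a) By Lemmas 3.1 and 3.4, $y^\varepsilon$ is bounded in $L^\infty(0,T;W^{1,4}(\Omega))\cap H^1(0,T;L^2(\Omega))$. This space embeds compactly in $C([0,T]\times\overline\Omega)$ [25]. The oscillation bound in Lemma 3.1 extends uniform convergence to $\Omega^\varepsilon$. Thus $y^\varepsilon\rightharpoonup\vartheta y$, and integration by parts in time identifies the limit of $\partial_ty^\varepsilon$. The stress is bounded in $L^{4/3}$ by (3.2).

(b) Weak convergence follows from Lemma 4.1. Test (2.4) with the cell averages of $\zeta\in C_c^\infty(\Omega)$. This shows that $\int c^\varepsilon\zeta\,dx$ is bounded in $H^1(0,T)$. Along a subsequence, therefore, $c^\varepsilon(t)\to c(t)$ weakly in $L^2(\Omega)$ for every $t$. Hence $c^\varepsilon$, and with it $\tilde c^\varepsilon$, converges strongly in $L^2(0,T;H^1(\Omega)')$. Interpolation with the $H^1$ bound gives strong convergence in $L^2(\Omega_T)$.

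(c) The minors are bounded in $L^\infty(0,T;L^{4/3}(\Omega^\varepsilon))$, and $p^\varepsilon$ is bounded in $L^2(0,T;L^6(\Omega^\varepsilon))$. So we may replace $\psi^\varepsilon$ by $\psi$ and, since $|\Omega^\varepsilon\setminus\Omega|\le C\varepsilon$, replace $\Omega^\varepsilon$ by $\Omega$. By Lemma 4.1 with $q=4$, we may also replace $p^\varepsilon$ by $\tilde p^\varepsilon$.

For every $t$, $\psi M(\nabla y^\varepsilon)\to\psi M(\nabla y)$ weakly in $L^{4/3}(\Omega)$. This space embeds compactly in $H^1(\Omega)'$. By dominated convergence, the convergence is strong in $L^2(0,T;H^1(\Omega)')$. Now use (b).

(d) For smooth $\zeta$, pass to the limit in (2.2) using (3.1), (a) and (c). The general case follows by density, since $p\operatorname{cof}\nabla y\in L^2(0,T;L^{3/2}(\Omega))$. ∎

## 5. Unit cell problems and macroscopic equations

Let $\mathcal V$ be the closure in $\mathcal L^4$ of the fields $\nabla_\tau w$, where $w$ is a stationary $\mathbb R^3$-valued field on $\mathbb R^3$ with uniformly bounded $C^1$ norm. The space of macroscopic histories is
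$$
\Theta=L^4(0,T;\mathbb R^{3\times3})\times L^2(0,T).
$$

For $\theta=(\bar F,\bar c)\in\Theta$, the mechanical unit cell problem is to find $v_\theta\in L^4(0,T;\mathcal V)$ such that
$$
\begin{gathered}
F_\theta=\bar F\Pi+v_\theta,\qquad (z_\theta,S_\theta,P_\theta)\text{ is the response to }(F_\theta,\bar c)\text{ with }z_\theta(0)=z_0,\\
\langle P_\theta(t)\cdot v\rangle=0\qquad\text{for all }v\in\mathcal V\text{ and a.e. }t .
\end{gathered}\tag{5.1}
$$
For a Lipschitz or bounded continuous function $h(z,c,S,P)$ put $h[\theta]=\langle h(z_\theta,\bar c,S_\theta,P_\theta)\rangle$. In particular,
$$
\mathcal P[\theta]=\langle P_\theta\rangle,\qquad\mathcal R[\theta]=\langle R(z_\theta,\bar c,S_\theta)\rangle .
$$

Let $\mathcal V_\sharp$ be the closure in $\mathcal L^2_\sharp$ of the jumps $[w]$ of bounded stationary cell quantities. For an oriented wall of $\mathcal T$ put $l_\gamma=x_{K'}-x_K$. Fix $i\in\{1,2\}$ and $\xi\in\mathbb R^3$, and write $\kappa_\theta=\kappa_i((z_\theta)_\gamma)$. The transport unit cell problem and the effective conductivity are
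$$
\begin{gathered}
E_\theta\in\xi\cdot l+L^2(0,T;\mathcal V_\sharp),\qquad
\langle\kappa_\theta E_\theta\chi\rangle_\sharp=0\quad\text{for all }\chi\in\mathcal V_\sharp\text{ and a.e. }t,\\
\mathcal D_i[\theta]\,\xi=\langle\kappa_\theta E_\theta\,l\rangle_\sharp .
\end{gathered}\tag{5.2}
$$

**Lemma 5.1.**

(a) *Problem (5.1) has a solution, and $z_\theta,S_\theta,P_\theta$ are unique. Every solution satisfies*
$$
\|F_\theta\|_{L^4(0,T;\mathcal L^4)}\le C(1+\|\bar F\|_{L^4}).
$$
*For Lipschitz $h$, the map $\theta\mapsto h[\theta]$ is continuous from $\Theta$ to $L^1(0,T)$.*

(b) *Problem (5.2) has a unique solution, and $\theta\mapsto E_\theta$ is continuous into $L^2(0,T;\mathcal L^2_\sharp)$. The matrices $\mathcal D_i[\theta](t)$ are symmetric, uniformly bounded and uniformly positive definite.*

(c) *Almost surely and for a.e. $t$,*
$$
\int_\Sigma P_\theta\cdot\nabla_\tau\zeta\,d\mathcal H^2=0,\qquad\sum_\gamma\kappa_\theta E_\theta[u]_\gamma=0
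$$
*for all $\zeta\in C_c^1(\mathbb R^3;\mathbb R^3)$ and all finitely supported $(u_K)$.*

*Proof.* (a) For $v\in L^4(0,T;\mathcal V)$, let $P$ be the response to $(\bar F\Pi+v,\bar c)$. Associate with $v$ the functional $v'\mapsto\int_0^Te^{-\lambda t}\langle P\cdot v'\rangle dt$. This operator is monotone by (3.5). It is bounded and continuous by (3.2), (3.3) and Gronwall's inequality. It is coercive because, by convexity,
$$
P\cdot v\ge W(z,\bar F\Pi+v)-W(z,\bar F\Pi)\ge C^{-1}|\bar F\Pi+v|^4-C(1+|\bar F|^4).
$$
By the Browder–Minty theorem [14], such an operator on a reflexive space has a zero. The last inequality also gives the bound for $F_\theta$.

For solutions with data $\theta$ and $\theta'$, (5.1) gives $\langle\delta P\cdot\delta F\rangle=\langle\delta P\rangle\cdot\delta\bar F$. Hence, by (3.5),
$$
\int_0^T\langle\mathsf d\rangle dt\le C(1+\|\bar F\|_{L^4}+\|\bar F'\|_{L^4})^3\|\delta\bar F\|_{L^4}+C\|\delta\bar c\|_{L^2}^2 .
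$$
Together with (3.6), this proves uniqueness and continuity.

(b) Existence, uniqueness, symmetry and boundedness follow from the Lax–Milgram lemma. If $\theta'\to\theta$, then $z_{\theta'}\to z_\theta$ in $L^2(0,T;\mathcal L^2)$. Since walls have positive area, $\kappa_{\theta'}\to\kappa_\theta$ in measure. By dominated convergence,
$$
\alpha\|E_{\theta'}-E_\theta\|\le\|(\kappa_{\theta'}-\kappa_\theta)E_\theta\|\to0 .
$$

For positivity, take a bounded stationary $w$ and put $u_K=\xi\cdot x_K+\varepsilon w_{K/\varepsilon}$ on $\mathcal T^\varepsilon$. Then $\tilde u\to\xi\cdot x$ in $L^2(\Omega)$, and $|u|_{1,\varepsilon}^2\to|\Omega|\langle(\xi\cdot l+[w])^2\rangle_\sharp$ by (4.1). Lemma 4.1 and lower semicontinuity give $|\xi|^2\le C\langle(\xi\cdot l+[w])^2\rangle_\sharp$. By density,
$$
\mathcal D_i\xi\cdot\xi=\langle\kappa_\theta E_\theta^2\rangle_\sharp\ge|\xi|^2/C .
$$

(c) For a bounded random variable $a$, the field $w(\omega,x)=\int a(\tau_\xi\omega)\zeta(x-\xi)\,d\xi$ is admissible in the definition of $\mathcal V$. Stationarity and Fubini's theorem give
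$$
0=\langle P_\theta\cdot\nabla_\tau w\rangle=\mathbb E\Big[a\int_\Sigma P_\theta\cdot\nabla_\tau\zeta\,d\mathcal H^2\Big].
$$
Now let $a$ be arbitrary and let $\zeta$ run through a countable dense set.

For the second identity, let $b_K$ be the total flux of $\kappa_\theta E_\theta$ out of $K$. Stationarity gives
$$
\langle\kappa_\theta E_\theta[w]\rangle_\sharp=-\mathbb E\sum_{x_K\in[0,1)^3}w_Kb_K .
$$
The choice $w_K=\operatorname{sign}b_K$ shows that $b_K=0$. ∎

By uniqueness on subintervals, the effective quantities on $(0,t)$ depend only on the restriction of $\theta$ to $(0,t)$. They are also frame-indifferent. Replacing $\bar F(t)$ by $Q(t)\bar F(t)$, with $Q(t)\in SO(3)$, replaces $\mathcal P$ by $Q\mathcal P$ and leaves $z_\theta$, $\mathcal R$ and $\mathcal D_i$ unchanged.

**Theorem 5.2.** *Assume A1–A4. With probability one, every sequence of weak solutions of (2.2)–(2.6) with $\varepsilon\to0$ has a subsequence such that*
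$$
y^\varepsilon\to y\ \text{ uniformly},\qquad p^\varepsilon\to p\ \text{ weakly in }L^2(\Omega_T),\qquad c^\varepsilon\to c\ \text{ in }L^2(\Omega_T).
$$
*The limit has the regularity stated in Lemma 4.2. With $\theta(x)=(\nabla y(\cdot,x),c(\cdot,x))$, it is a weak solution in $\Omega_T$ of*
$$
\begin{aligned}
\eta\vartheta\,\partial_ty-\operatorname{div}\big(\mathcal P[\theta(x)]-p\operatorname{cof}\nabla y\big)&=\vartheta f,\\
\partial_t\det\nabla y-\operatorname{div}\big(\mathcal D_1[\theta(x)]\nabla p\big)&=L(\pi(c)-p),\\
\partial_tc-\operatorname{div}\big(\mathcal D_2[\theta(x)]\nabla c\big)&=\mathcal R[\theta(x)],
\end{aligned}\tag{5.3}
$$
*with zero total traction and zero fluxes on $\partial\Omega$, and with $y(0)=y_0$ and $c(0)=c_0$.*

*Moreover, for every continuous $h$ with compact support,*
$$
h(z^\varepsilon,\hat c^\varepsilon,S^\varepsilon,P^\varepsilon)\rightharpoonup h[\theta(x)](t).\tag{5.4}
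$$

The weak form of (5.3) consists of (4.2) with $P^*=\mathcal P[\theta(x)]$ and of (7.4) below. Relation (5.4) says that the macroscopic solution determines the local joint distribution of stress, growth and chemical state in the walls.

**Remark 5.3.** For unit cubic cells, with $z_0$ constant on each of the three families of parallel walls, $v_\theta=0$ solves (5.1). Indeed, a constant tangential stress on a family of planes is divergence-free. Then
$$
\mathcal P=\nabla y\,(S_1+S_2+S_3),\qquad S_j=S(z_j,\nabla y\,\Pi_j),\qquad \partial_tz_j=\Phi(z_j,c,S_j).
$$
Already in this example the limit carries a separate growth tensor for each family of walls.

To prove Theorem 5.2, fix a countable dense set $\Theta_0\subset\Theta$ and a solution of (5.1) for each $\theta\in\Theta_0$. Fix also a countable set $\mathfrak H$ of Lipschitz functions $h(z,c,S,P)$ which contains $R$, the entries of $P$, and a uniformly dense subset of $C_c$.

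We shall apply (4.1) and Lemma 5.1(c) only to countably many stationary fields, built from these objects and from approximations of the correctors. None of them depends on the microscopic solutions. We fix $\omega$ for which all these statements hold, and take the subsequence of Lemma 4.2. Rescaled unit cell fields are written $F_\theta^\varepsilon(t,x)=F_\theta(t,x/\varepsilon)$, and so on.

## 6. Strong convergence of the stress and of the growth variables

At a.e. point of $\Sigma^\varepsilon$, the microscopic solution and the rescaled unit cell solution are responses with the same initial state. Let $\mathsf d_\theta^\varepsilon$ be the quantity $\mathsf d$ for this pair. For $\theta=(\bar F,\bar c)$ put
$$
m_\theta(x)=\int_0^T\Big(|P^*-\mathcal P[\theta]|\,|\nabla y-\bar F|+|c-\bar c|^2\Big)dt .
$$
By Lemma 5.1(a), $\mathcal P$ maps bounded subsets of $\Theta$ to bounded subsets of $L^{4/3}(0,T)$. Hence, for a.e. $x$,
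$$
m_\theta(x)\to0\qquad\text{as }\theta\to\theta(x),\ \theta\in\Theta_0 .\tag{6.1}
$$
The next lemma therefore expresses strong convergence to the unit cell solutions.

**Lemma 6.1.** *For $\theta\in\Theta_0$ and $0\le\varphi\in C_c^\infty(\Omega)$,*
$$
\limsup_{\varepsilon\to0}\iint\varphi\big(\mathsf d_\theta^\varepsilon+|\hat c^\varepsilon-\bar c|^2\big)\,d\mu^\varepsilon dt\le C\int_\Omega\varphi\,m_\theta\,dx .\tag{6.2}
$$

*Proof.* The term $|\hat c^\varepsilon-\bar c|^2$ is controlled by Lemma 4.2(b) and the bound $\mu^\varepsilon(\partial K)\le C|K|$. Put $\rho=e^{-\lambda t}\varphi(x)$. By (3.5), it suffices to prove
$$
\iint\rho\,(P^\varepsilon-P_\theta^\varepsilon)\cdot(F^\varepsilon-F_\theta^\varepsilon)\,d\mu^\varepsilon dt
\to\iint_{\Omega_T}\rho\,(P^*-\mathcal P[\theta])\cdot(\nabla y-\bar F)\,dx\,dt .\tag{6.3}
$$
We treat the four products separately.

*The product $P_\theta^\varepsilon\cdot F_\theta^\varepsilon$.* By (4.1) and (5.1), its limit is $\langle P_\theta\cdot F_\theta\rangle=\mathcal P[\theta]\cdot\bar F$.

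*The product $P_\theta^\varepsilon\cdot F^\varepsilon$.* After rescaling and by density, Lemma 5.1(c) applies to $\zeta=\varphi y^\varepsilon(t)$. Using uniform convergence of $y^\varepsilon$, we obtain
$$
\begin{aligned}
\iint\rho\,P_\theta^\varepsilon\cdot F^\varepsilon\,d\mu^\varepsilon dt
&=-\iint P_\theta^\varepsilon\cdot(y^\varepsilon\otimes\nabla\rho)\,d\mu^\varepsilon dt\\
&\to-\iint_{\Omega_T}\mathcal P[\theta]\cdot(y\otimes\nabla\rho)=\iint_{\Omega_T}\rho\,\mathcal P[\theta]\cdot\nabla y .
\end{aligned}
$$

*The product $P^\varepsilon\cdot F_\theta^\varepsilon$.* The part $P^\varepsilon\cdot\bar F\Pi=P^\varepsilon\cdot\bar F$ has limit $P^*\cdot\bar F$, as one sees by approximating $\bar F$ in $L^4(0,T)$ by continuous functions. We claim that $P^\varepsilon\cdot v_\theta^\varepsilon$ contributes nothing.

Let $w$ be as in the definition of $\mathcal V$, let $\psi\in C[0,T]$, and test (2.2) with $\zeta=\varepsilon\rho\psi(t)w(x/\varepsilon)$. Then
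$$
|\zeta|\le C\varepsilon,\qquad \nabla_\tau\zeta=\rho\psi(\nabla_\tau w)(x/\varepsilon)+O(\varepsilon),
$$
with constants depending on $w$, $\psi$ and $\varphi$. The drag and the load contribute $O(\varepsilon)$.

The function $\zeta$ vanishes on the outer walls, and the two cells at an inner wall have opposite normals. The pressure term is therefore bounded by
$$
\begin{aligned}
C\varepsilon\sum_{\gamma\in\Gamma^\varepsilon}|[p^\varepsilon]_\gamma|\int_\gamma|F^\varepsilon|^2d\mathcal H^2
&\le C\varepsilon^2\sum_{\gamma\in\Gamma^\varepsilon}|[p^\varepsilon]_\gamma|\Big(\int_\gamma|F^\varepsilon|^4d\mathcal H^2\Big)^{1/2}\\
&\le C\varepsilon\,|p^\varepsilon|_{1,\varepsilon}\|F^\varepsilon\|^2_{L^4(\mu^\varepsilon)} .
\end{aligned}
$$
Its time integral is $O(\varepsilon)$ by (3.7). Thus
$$
\iint\rho\psi\,P^\varepsilon\cdot(\nabla_\tau w)(x/\varepsilon)\,d\mu^\varepsilon dt\to0 .
$$
Approximate $v_\theta$ in $L^4(0,T;\mathcal V)$ by finite sums $v_k$ of fields $\psi\nabla_\tau w$. By Hölder's inequality and (4.1) applied to $|v_\theta-v_k|^4$, the error is in the limit at most $C\|v_\theta-v_k\|$. This proves the claim.

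*The product $P^\varepsilon\cdot F^\varepsilon$.* Test (2.2) with $\rho y^\varepsilon$ and use (3.1):
$$
\begin{aligned}
\iint\rho\,P^\varepsilon\cdot F^\varepsilon\,d\mu^\varepsilon dt
={}&\iint\Big(\rho(f-\eta\,\partial_ty^\varepsilon)\cdot y^\varepsilon-P^\varepsilon\cdot(y^\varepsilon\otimes\nabla\rho)\Big)d\mu^\varepsilon dt\\
&+\iint_{\Omega_T}p^\varepsilon\Big(3\rho\det\nabla y^\varepsilon+\operatorname{cof}\nabla y^\varepsilon\cdot(y^\varepsilon\otimes\nabla\rho)\Big)dx\,dt .
\end{aligned}
$$
Every term on the right converges, by Lemma 4.2(a) and (c). By (4.2) with $\zeta=\rho y$, the sum of the limits is $\iint_{\Omega_T}\rho\,P^*\cdot\nabla y$.

Combining the four limits gives (6.3). ∎

**Lemma 6.2.** *Relation (5.4) holds for all $h\in\mathfrak H$, and hence for all $h\in C_c$. In particular, $P^*=\mathcal P[\theta(x)]$ and $R(z^\varepsilon,\hat c^\varepsilon,S^\varepsilon)\rightharpoonup\mathcal R[\theta(x)]$.*

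*Proof.* The left side of (5.4) is bounded in $L^{4/3}$. Let $h^*$ be its limit along any subsequence. We may assume that $\int_0^T|F^\varepsilon|^2dt\rightharpoonup a$ with $a\in L^2(\Omega)$.

Let $\psi\in C[0,T]$ with $|\psi|\le1$, let $\theta\in\Theta_0$ and $0<s\le1$. By (3.6), (4.1), Lemma 5.1(a) and (6.2),
$$
\Big|\iint_{\Omega_T}\psi\varphi\,(h^*-h[\theta])\Big|\le C_h\int_\Omega\varphi\Big(s(1+a+\|\bar F\|_{L^4}^2)+s^{-1}m_\theta\Big)dx
$$
for every $0\le\varphi\in C_c^\infty(\Omega)$. Hence, for a.e. $x$,
$$
\Big|\int_0^T\psi\,(h^*(t,x)-h[\theta](t))\,dt\Big|\le C_h\Big(s(1+a(x)+\|\bar F\|_{L^4}^2)+s^{-1}m_\theta(x)\Big).
$$
One null set serves for all $\theta\in\Theta_0$, all rational $s$ and a countable dense set of $\psi$. Let $\theta\to\theta(x)$, using (6.1) and the continuity in Lemma 5.1(a), and then let $s\to0$. We obtain $h^*(\cdot,x)=h[\theta(x)]$. ∎

## 7. Derivation of macroscopic equations for water and solute transport

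Let $(u^\varepsilon,u,i)$ stand for $(p^\varepsilon,p,1)$ or $(c^\varepsilon,c,2)$. Put
$$
g^\varepsilon=[u^\varepsilon]/\varepsilon,\qquad \kappa^\varepsilon=\kappa_i(z^\varepsilon_\gamma),\qquad l^\varepsilon=l_{\gamma/\varepsilon}.
$$
By (3.7), $g^\varepsilon$ is bounded in $L^2(dt\,d\nu^\varepsilon)$.

**Lemma 7.1.** *The fluxes satisfy $\kappa^\varepsilon g^\varepsilon l^\varepsilon\rightharpoonup\mathcal D_i[\theta(x)]\nabla u$.*

*Proof.* Let $q\in L^2(\Omega_T)$ be the limit along a subsequence. We may assume that the measures $(\int_0^T|g^\varepsilon|^2dt)\,\nu^\varepsilon$ converge weakly. Let $a\in L^1(\Omega)$ be the density of the absolutely continuous part of their limit.

Fix $\theta\in\Theta_0$, a coordinate vector $\xi$, a function $0\le\varphi\in C_c^\infty(\Omega)$, and $\psi\in C_c^\infty(0,T)$ with $|\psi|\le1$.

Test (2.3) or (2.4) with $\varepsilon\psi(t)\varphi(x_K)w_{K/\varepsilon}$, where $w$ is a bounded stationary cell quantity. The sources contribute $O(\varepsilon)$. So does the time derivative after integration by parts, because $\sum_K|V_K(y^\varepsilon)|$ and $\|c^\varepsilon\|_{L^1}$ are bounded. Therefore
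$$
\iint\psi\varphi\,\kappa^\varepsilon g^\varepsilon[w]_{\gamma/\varepsilon}\,d\nu^\varepsilon dt\to0 .
$$
Approximating $E_\theta-\xi\cdot l$ by finite sums $\sum\psi_j(t)[w_j]$, we deduce
$$
\iint\psi\varphi\,\kappa^\varepsilon g^\varepsilon E_\theta^\varepsilon\,d\nu^\varepsilon dt\to\iint_{\Omega_T}\psi\varphi\,q\cdot\xi .\tag{7.1}
$$

Next apply Lemma 5.1(c) to the cell quantity $\varphi(x_K)u_K^\varepsilon$. With a hat denoting the mean of the two values at a wall, $[\varphi u]=\hat\varphi[u]+\hat u[\varphi]$. Hence
$$
\begin{aligned}
\iint\psi\varphi\,\kappa_\theta^\varepsilon g^\varepsilon E_\theta^\varepsilon\,d\nu^\varepsilon dt
&=-\iint\psi\,\hat u^\varepsilon\kappa_\theta^\varepsilon E_\theta^\varepsilon\,l^\varepsilon\cdot\nabla\varphi\,d\nu^\varepsilon dt+o(1)\\
&\to-\iint_{\Omega_T}\psi u\,\mathcal D_i[\theta]\xi\cdot\nabla\varphi=\iint_{\Omega_T}\psi\varphi\,\mathcal D_i[\theta]\nabla u\cdot\xi .
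\end{aligned}\tag{7.2}
$$
To justify the limit, approximate $\kappa_\theta E_\theta l$ in $L^2(0,T;\mathcal L^2_\sharp)$ by finite sums $\sum\psi_j(t)b_j$ with bounded stationary $b_j$. By Lemma 4.1 and Rellich's theorem, $\int_0^T\psi\psi_ju^\varepsilon dt$ converges strongly in $L^2(\Omega)$. Approximate its limit by a continuous function and apply (4.1) to $b_j$.

It remains to compare the left sides of (7.1) and (7.2). For $N\in\mathbb N$, let $B_{\theta,N}$ be the set of pairs $(t,\gamma)$, with $\gamma$ a wall of $\mathcal T$, for which $|E_\theta|>N$ or $\mathcal H^2(\gamma)<1/N$. Outside the rescaled set $B_{\theta,N}$, A3 and Jensen's inequality give
$$
\varepsilon^3|\kappa^\varepsilon-\kappa_\theta^\varepsilon|^2|E_\theta^\varepsilon|^2\le CN^3\int_\gamma|z^\varepsilon-z_\theta^\varepsilon|^2\,d\mu^\varepsilon .
$$
On that set we use $|\kappa^\varepsilon-\kappa_\theta^\varepsilon|\le\Lambda$.

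Subtract (7.2) from (7.1), and apply Young's inequality, (4.1) and (6.2). Since $\varphi$ is arbitrary, the result is an inequality between measures on $\Omega$. Its absolutely continuous part reads, for a.e. $x$ and all rational $s>0$,
$$
\Big|\int_0^T\psi\,(q-\mathcal D_i[\theta]\nabla u)\cdot\xi\,dt\Big|
\le s\,a(x)+\frac Cs\Big(\int_0^T\langle E_\theta^2\mathbf 1_{B_{\theta,N}}\rangle_\sharp\,dt+N^3m_\theta(x)\Big).\tag{7.3}
$$
As before, one null set serves for countably many $\theta$, $N$ and $\psi$.

Let $\theta\to\theta(x)$ along a sequence in $\Theta_0$. By Lemma 5.1(b), $\mathcal D_i[\theta]\to\mathcal D_i[\theta(x)]$ in $L^2(0,T)$, and the functions $E_\theta^2$ are uniformly integrable. The measure of $B_{\theta,N}$ tends to zero as $N\to\infty$, uniformly along this sequence. Taking the limits $\theta\to\theta(x)$, $N\to\infty$ and $s\to0$ in (7.3), in this order, gives $q=\mathcal D_i[\theta(x)]\nabla u$. ∎

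*Proof of Theorem 5.2.* Lemma 4.2 gives the convergences and $y(0)=y_0$. Lemma 6.2 gives (5.4), and turns (4.2) into the first equation of (5.3) with its boundary condition.

Let $\varphi\in C_c^\infty([0,T)\times\mathbb R^3)$. Multiply (2.3) and (2.4) by $\varphi(t,x_K)$, sum over $K$, and integrate by parts in time. The terms converge as follows.

* The diffusion terms converge by Lemma 7.1, because $[\varphi]=\varepsilon\,l^\varepsilon\cdot\nabla\varphi+O(\varepsilon^2)$.
* The volume term converges by (3.1) and Lemma 4.2(c).
* The reaction term converges by Lemma 6.2, since the outer walls have $\mu^\varepsilon$-measure $O(\varepsilon)$ and $R$ is bounded in $L^2$.
* The remaining terms converge by Lemma 4.2(b) and A4.

We arrive at
$$
\begin{aligned}
\iint_{\Omega_T}\Big(-\det\nabla y\,\partial_t\varphi+\mathcal D_1[\theta(x)]\nabla p\cdot\nabla\varphi-L(\pi(c)-p)\varphi\Big)&=\int_\Omega\det\nabla y_0\,\varphi(0),\\
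\iint_{\Omega_T}\Big(-c\,\partial_t\varphi+\mathcal D_2[\theta(x)]\nabla c\cdot\nabla\varphi-\mathcal R[\theta(x)]\varphi\Big)&=\int_\Omega c_0\,\varphi(0).
\end{aligned}\tag{7.4}
$$
These are the other two equations of (5.3), with their initial and boundary conditions. ∎

## 8. Properties of the limit problem. Turgor and rigidity

That tissues stiffen with turgor was explained for idealized cell shapes by Nilsson, Hertz and Falk [17]. A mean-field relation between shear stiffness and pressure in tessellated networks is given in [13]. For the limit problem we obtain an exact inequality, valid for all geometries and wall laws considered here and at all strains. The proof is a version of Connelly's stress-energy argument for tensed frameworks [8].

For a frozen wall state $z\in\mathcal L^2$ define
$$
W_{\rm hom}(z,\bar F)=\min_{v\in\mathcal V}\langle W(z,\bar F\Pi+v)\rangle .
$$

**Theorem 8.1.** *The function $W_{\rm hom}(z,\cdot)$ is convex and differentiable, and $\mathcal P[\theta](t)=\partial_{\bar F}W_{\rm hom}(z_\theta(t),\bar F(t))$ for a.e. $t$. The matrix $\sigma=\partial_{\bar F}W_{\rm hom}(z,\bar F)\,\bar F^T$ is symmetric and nonnegative, and for every $A\in\mathbb R^{3\times3}$,*
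$$
W_{\rm hom}(z,A\bar F)\ge W_{\rm hom}(z,\bar F)+\tfrac12\sigma\cdot(A^TA-I).\tag{8.1}
$$

*In particular, suppose that $\det\bar F>0$ and that the total stress vanishes at pressure $p$, that is, $\partial_{\bar F}W_{\rm hom}=p\operatorname{cof}\bar F$. Then $p\ge0$ and*
$$
\frac{W_{\rm hom}(z,A\bar F)-W_{\rm hom}(z,\bar F)}{\det\bar F}\ge\frac p2\big(|A|^2-3\big).\tag{8.2}
$$
*Within the class of laws satisfying A2, the factor $p/2$ cannot be increased.*

The right side of (8.2) is the neo-Hookean energy with shear modulus $p$. Thus an unloaded turgid tissue has shear modulus at least $p$ in every direction, and Young's modulus at constant volume at least $3p$.

*Proof.* By Lemma 3.2 the minimum is attained and $W_{\rm hom}$ is convex. A field $F=\bar F\Pi+v$, with stresses $S$ and $P=FS$, is a minimizer exactly when $P$ annihilates $\mathcal V$. In that case $\langle P\rangle$ is a subgradient of $W_{\rm hom}$. The upper bound $W_{\rm hom}(z,\bar F+B)\le\langle W(z,F+B\Pi)\rangle$ shows that it is the derivative. Comparison with (5.1) gives the formula for $\mathcal P$.

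The space $\mathcal V$ is invariant under left multiplication by constant matrices. Hence $\langle Pv^T\rangle=0$, and
$$
\sigma=\langle PF^T\rangle=\langle FSF^T\rangle\ge0 .
$$

Every competitor for $A\bar F$ can be written as $F'=AF+u$ with $u\in\mathcal V$. Using $S$ as a competitor in (2.1) for $F'$ gives
$$
\begin{aligned}
\langle W(z,F')-W(z,F)\rangle&\ge\tfrac12\langle S\cdot(F'^TF'-F^TF)\rangle\\
&=\tfrac12\sigma\cdot(A^TA-I)+\langle P\cdot A^Tu\rangle+\tfrac12\langle S\cdot u^Tu\rangle .
\end{aligned}
$$
The second term vanishes and the third is nonnegative, which proves (8.1). If the total stress vanishes, then $\sigma=p\det\bar F\,I$. This gives $p\ge0$ and (8.2).

For optimality take the cubic cells of Remark 5.3, fix $p>0$, and let
$$
H(S)=\tfrac12\operatorname{tr}S+\frac{|S|^2-p\operatorname{tr}S}{2k},\qquad k>0 .
$$
At $\bar F=I$ the wall stresses are $S_j=\frac p2\Pi_j$. Their sum is $pI$, so the total stress vanishes at pressure $p$. Take $v=0$ and drop the constraint $S\ge0$ in (2.1). This gives
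$$
W_{\rm hom}(A)-W_{\rm hom}(I)\le\frac p2(|A|^2-3)+\frac k4|A^TA-I|^2 .
$$
Since $k$ can be arbitrarily small, the factor in (8.2) is optimal. ∎
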